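\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{r}
\newcommand{\tbb}{\overline{\tb}}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title{Sufficiently negative cables of Legendrian simple knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every knot type of genus $g\geq1$ in the standard contact $S^3$, a solid torus of dividing slope less than $18-36g$ thickens to a standard neighborhood of a Legendrian knot. Consequently every cable of slope less than $18-36g$ of a Legendrian (or transversely) simple knot type is again simple, with no hypothesis on width or thickness. We also construct a knot type with infinitely many non-destabilizable Legendrian representatives. Its lower width is $-\infty$, and it disproves a conjecture of Etnyre.
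\end{abstract}

\maketitle

\section{Introduction}

A knot type in $(S^3,\xi_{std})$ is \emph{Legendrian simple} if its Legendrian representatives are determined by the Thurston--Bennequin invariant $\tb$ and the rotation number $\rot$. It is \emph{transversely simple} if its transverse representatives are determined by the self-linking number. Since the work of Etnyre and Honda \cite{EH05}, cabling has been a main source of both simple and non-simple knot types. Very positive cables are now understood for every companion \cite{CEM}. The known results on very negative cables all assume something about the solid tori that represent the companion. In this paper we show that no such assumption is needed.

\subsection{Cabling}
Let $\mu$ and $\lambda$ be the meridian and Seifert longitude of an oriented knot type $\K$. For relatively prime $p$ and $q$ with $q\geq2$, the cable $\K_{(p,q)}$ is the knot type of the curve $p\mu+q\lambda$ on the boundary of a tubular neighborhood. We give this curve the \emph{slope} $p/q$. Our slopes on tori are thus the reciprocals of those in \cite{EH05,To}.

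Solid tori will always have convex boundary, and the slope of a solid torus is the slope of its dividing curves. A standard neighborhood $N(L)$ of a Legendrian knot $L$ has slope $\tb(L)$. A solid torus \emph{thickens} to any solid torus that contains it and has the same core. We write $\tbb(\K)$ for the maximal Thurston--Bennequin invariant. The \emph{contact width} $\omega(\K)$ is the supremum of the slopes of the solid tori representing $\K$.

Etnyre and Honda \cite{EH05} proved that all cables of a Legendrian simple knot type $\K$ are Legendrian simple if $\K$ is \emph{uniformly thick}. This means that $\omega(\K)=\tbb(\K)$ and that every solid torus representing $\K$ thickens to some $N(L)$ with $\tb(L)=\tbb(\K)$. Without uniform thickness, Tosun \cite{To} proved that $\K_{(p,q)}$ is simple when $\omega(\K)$ is an integer and $p/q>\omega(\K)$. Chakraborty, Etnyre and Min \cite[Theorem 1.1]{CEM} extended this to all simple $\K$ and all $p/q>\lceil\omega(\K)\rceil$.

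\subsection{The lower width and sufficiently negative cables}
A solid torus is \emph{non-thickenable} if it does not thicken to one of a different slope. The \emph{lower width} $\ell\omega(\K)$ is the infimum of the slopes of the non-thickenable solid tori representing $\K$. The second main theorem of \cite{To} says that if $\K$ is Legendrian simple and $\ell\omega(\K)$ is an integer, then $\K_{(p,q)}$ is Legendrian simple for $p/q<\ell\omega(\K)$.

Later results need hypotheses of the same kind. Theorem 1.4 of \cite{CEM} shows that sufficiently negative cables are Legendrian simple when $\K$ is transversely simple and \emph{partially uniformly thick}. The latter means that, for some integer $n$, every solid torus of slope less than $n$ thickens to a standard neighborhood of slope $n$. Theorem 1.3 of \cite{CEM}, on transverse simplicity, assumes uniform thickness, as do the results on negative cables in \cite{CEMR}. Our first main result assumes nothing about solid tori, and its range of slopes is explicit.

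\begin{theorem}\label{thm:cable}
Let $\K$ be a knot type of genus $g\geq1$, and let $p/q<18-36g$. If $\K$ is Legendrian simple, then so is $\K_{(p,q)}$. If $\K$ is transversely simple, then so is $\K_{(p,q)}$.

Moreover, put $n=\lceil p/q\rceil$. The following hold whether or not $\K$ is simple, with $L$ ranging over the Legendrian representatives of $\K$.
\begin{enumerate}
\item If $\tbb(\K)\geq n$, then $\tbb(\K_{(p,q)})=pq$. The rotation numbers of the maximal representatives form the set
\[
\{\,q\rot(L)\pm(p-qn) : \tb(L)=n\,\}.
\]
\item If $\tbb(\K)<n$, then $\tbb(\K_{(p,q)})=pq-p+q\,\tbb(\K)$. The rotation numbers of the maximal representatives form the set
\[
\{\,q\rot(L) : \tb(L)=\tbb(\K)\,\}.
\]
\end{enumerate}
\end{theorem}

\subsection{Thickening solid tori}
Theorem~\ref{thm:cable} rests on our second main result, which holds in every nontrivial knot type.

\begin{theorem}\label{thm:thicken}
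Let $\K$ be a knot type of genus $g\geq1$. Every solid torus representing $\K$ with slope $s<18-36g$, and with any number of dividing curves, thickens to a standard neighborhood of a Legendrian knot $L$ with $\tb(L)=\lceil s\rceil$.
\end{theorem}

Some bound on $s$ is necessary, since positive torus knots have non-thickenable solid tori of non-integral slope \cite{EH05,ELaT}. See \cite{ELiT} for further examples, and for other criteria that imply $\omega(\K)=\tbb(\K)$.

\begin{corollary}\label{cor}
Let $\K$ be a knot type of genus $g\geq1$.
\begin{enumerate}
\item If $\K$ is Legendrian simple, then every cable of $\K$ that is not Legendrian simple has slope in the interval $(18-36g,\,2g)$.
\item If $\tbb(\K)<18-36g$, then $\omega(\K)=\tbb(\K)$, and $\K$ is uniformly thick if and only if each of its Legendrian representatives destabilizes to one with maximal $\tb$.
\item If $\tbb(\K)<18-36g$ and $\K$ is Legendrian simple, then all cables of $\K$ are Legendrian simple.
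\end{enumerate}
\end{corollary}

The length of the interval in (1) has the right order of growth. Indeed, positive torus knots have non-simple cables with slopes near $0$ and near $g-\frac12$ \cite{ELaT}. The constant $36$ is not optimized, however, and we have not been able to decide whether the lower endpoint can be made independent of $g$. For a knot type whose lower width is known to be an integer greater than $18-36g$, the theorem of \cite{To} still covers more slopes than ours.

\subsection{The lower width can be infinite}
One might hope to derive Theorem~\ref{thm:cable} from the earlier results, by proving that their thickness hypotheses always hold. That would require all Legendrian representatives of $\K$ with sufficiently negative $\tb$ to destabilize, as conjectured by Etnyre \cite[Conjecture 1.1]{Et}. The conjecture is false.

\begin{theorem}\label{thm:example}
There is a knot type $\K$ with non-destabilizable Legendrian representatives $L_0,L_1,L_2,\dots$ such that $\tb(L_k)=\tb(L_0)-2k$. For this knot type $\ell\omega(\K)=-\infty$. In particular it is not partially uniformly thick.
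\end{theorem}

So the slope $\lceil s\rceil$ in Theorem~\ref{thm:thicken} cannot be increased in general, however negative $s$ is.

\subsection{Idea of the proof and outline}
Suppose that a solid torus of very negative slope has no bypass on a Seifert surface. Then the Seifert surface contains a wide band of parallel dividing arcs. The band joins two segments of the solid torus, and these two segments and the band together form a ball. We show that the boundary of this ball has a disconnected dividing set, unless the solid torus was already a standard neighborhood.

Joining solid tori by a surface with parallel dividing arcs and rounding edges is a technique of Etnyre and Honda \cite{EH01b}. Bypasses on Seifert surfaces are found under a different hypothesis in \cite[Theorem 1.2]{Et}. The size of our ball was suggested by the Serre functor in the contact category of a disk \cite{HT}, although the proof does not use that theory. We pass from solid tori to cables through Legendrian patterns, as in \cite{EV}. For Theorem~\ref{thm:example} we use infinite-dimensional representations of the Chekanov--Eliashberg algebra, an idea from \cite{SV,Si13}. We build them from a variant of the normal rulings of \cite{CP,Fu}.

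Section~\ref{sec:pre} collects the background. Section~\ref{sec:cables} proves Theorems~\ref{thm:thicken} and~\ref{thm:cable} and Corollary~\ref{cor}. Section~\ref{sec:example} proves Theorem~\ref{thm:example}.

\section{Preliminaries}\label{sec:pre}

We use the basic theory of convex surfaces \cite{Gi,Ho}, including Giroux flexibility and Legendrian realization. We also use Giroux's criterion: in a tight contact manifold a convex sphere has connected dividing set, and no other convex surface has a contractible dividing curve.

\subsection{Bypasses, solid tori and standard neighborhoods}
The following facts are from \cite{Ho}; see also \cite{EH01a}. All solid tori below are tight and have the same core.

\begin{enumerate}
\item[(F1)] Attach a bypass to a solid torus of slope $s$, from the outside, along a ruling curve of slope $r\neq s$. If there are more than two dividing curves, their number drops by two and the slope is unchanged. If there are two, there are still two, and the new slope is the last Farey neighbor of $s$ on the arc of slopes that increases from $s$ to $r$. This arc passes through $\infty$ when $r<s$.

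\item[(F2)] The slope of a solid torus is finite, and thickening moves it upward without passing through $\infty$. A solid torus of slope $s$ contains solid tori with two dividing curves of every rational slope at most $s$. Every intermediate rational slope occurs between two nested solid tori.

\item[(F3)] A solid torus with two dividing curves of integral slope is a standard neighborhood of a Legendrian knot. The stabilizations $S_\pm(L)$ have standard neighborhoods inside $N(L)$. Conversely, if $N(L')\subset N(L)$, then $L'$ is obtained from $L$ by stabilizations. If also $\tb(L')=\tb(L)-1$, the region between them is a basic slice. When a basic slice is subdivided into basic slices, they all have the same sign.
\end{enumerate}

\subsection{Edge rounding}\label{sec:round}
When two convex surfaces meet transversely along a Legendrian curve, the endpoints of their dividing sets alternate along it. Call the distance between consecutive endpoints from the same surface a \emph{step}. After the corner is rounded, a dividing curve that reaches it moves half a step along it and continues on the other surface \cite[Lemma 3.11]{Ho}.

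Our argument depends on the direction of this move, so we read it off from a model. Give $\R^3$ the contact structure $\ker(\cos t\,dx-\sin t\,dy)$, with $t$ vertical. Vertical lines are Legendrian and have negative twisting. For a smooth planar region $\Omega$, the boundary of $\Omega\times\R$ is convex. Its dividing set is
\[
t=\tfrac\pi2-\varphi \pmod\pi,
\]
where $\varphi$ is the angle of the outward normal of $\Omega$. So a step has height $\pi$. A dividing curve that travels clockwise, as seen from above, rises half a step at a rounded outward right angle and drops half a step at an inward one. This gives the rule:
\begin{enumerate}
\item[(R)] Seen from outside, a dividing curve moves half a step to its right at an outward corner, and half a step to its left at an inward corner.
\end{enumerate}
On a round cylinder in this model the dividing curves rise as they travel clockwise. They are left-handed helices, as are the dividing curves of any solid torus of negative slope when compared with $\lambda$.

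\subsection{Transverse knots and cable patterns}
For a Legendrian knot $L$ put
\[
x(L)=\tb(L)+\rot(L),\qquad y(L)=\tb(L)-\rot(L).
\]
Both are odd. The stabilization $S_+$ lowers $y$ by $2$ and fixes $x$, while $S_-$ lowers $x$ by $2$ and fixes $y$.

\begin{theorem}[Epstein--Fuchs--Meyer \cite{EFM}, Etnyre--Honda \cite{EH01a}]\label{thm:EFM}
A knot type is transversely simple if and only if any two of its Legendrian representatives with the same value of $y$ have a common iterated negative stabilization.
\end{theorem}

A \emph{$(p,q)$-pattern} in $N(L)$ is a Legendrian knot that is smoothly isotopic in $N(L)$ to the curve $p\mu+q\lambda$ on the boundary. The next theorem is the classification of Legendrian torus knots in $J^1(S^1)$. We have converted their invariants to $S^3$ by adding $q^2\tb(L)$ to $\tb$ and $q\rot(L)$ to $\rot$.

\begin{theorem}[Ding--Geiges {\cite[Theorem 3.3]{DG}}, Etnyre--V\'ertesi {\cite[Section 4]{EV}}]\label{thm:pattern}
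The $(p,q)$-patterns in $N(L)$ are determined up to Legendrian isotopy in $N(L)$ by $\tb$ and $\rot$. Put $n=\lceil p/q\rceil$.
\begin{enumerate}
\item If $\tb(L)<n$, they are the iterated stabilizations of one pattern, which has $\tb=pq-p+q\tb(L)$ and $\rot=q\rot(L)$.
\item If $\tb(L)=n$, they are the iterated stabilizations of two patterns, which have $\tb=pq$ and $\rot=q\rot(L)\pm(p-qn)$.
\end{enumerate}
\end{theorem}

The contact framing of a Legendrian representative $J$ of $\K_{(p,q)}$, measured against the cabling torus, is $\tb(J)-pq$. So $J$ lies on a convex cabling torus whenever $\tb(J)\leq pq$. To exclude larger values we use a special case of \cite[Theorem 1.11]{CEM}.

\begin{theorem}[Chakraborty--Etnyre--Min]\label{thm:large}
Suppose $\K_{(p,q)}$ has a Legendrian representative with $\tb=pq+1$. Then some solid torus representing $\K$ has a boundary collar that is the union of two basic slices of opposite signs, meeting along a torus of slope $p/q$.
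\end{theorem}

\section{Legendrian simple cables}\label{sec:cables}

Throughout this section $\K$ has genus $g\geq1$.

\subsection{Solid tori of sufficiently negative slope}
Let $N$ represent $\K$, with dividing set $\Gamma$ and slope $s<18-36g$. Let $2a$ and $2b$ be the minimal numbers of intersections of $\Gamma$ with $\lambda$ and $\mu$, so that $s=-a/b$. Note that $N$ is a standard neighborhood exactly when $b=1$. We assume $b\geq2$, and show in three lemmas that $b$ can be reduced by thickening.

Make $\lambda$ a ruling curve on $\partial N$, and let $\Sigma$ be a convex Seifert surface of genus $g$ in the exterior of $N$ with boundary $\lambda$. The dividing set $\Gamma_\Sigma$ contains $a$ arcs, whose endpoints alternate with the points of $\Gamma\cap\lambda$.

\begin{lemma}\label{lem:reduce}
If $\Gamma_\Sigma$ has a boundary-parallel arc, then $N$ thickens to a solid torus with slope in $[s,\lceil s\rceil]$ and a smaller value of $b$. If the slope changes, the new solid torus has two dividing curves.
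\end{lemma}

\begin{proof}
An outermost boundary-parallel arc gives a bypass for $N$ along the ruling curve of slope $0$ \cite[Proposition 3.18]{Ho}. We apply (F1). If there are more than two dividing curves, their number drops, and so does $b$. Otherwise $s$ has denominator $b\geq2$. Its Farey neighbors then lie in $[\lfloor s\rfloor,\lceil s\rceil]$, and the new slope is the largest of them. That neighbor has denominator less than $b$.
\end{proof}

Suppose now that $\Gamma_\Sigma$ has no boundary-parallel arc. Disjoint essential arcs on $\Sigma$ fall into at most $6g-3$ isotopy classes, and
\[
a=b\,|s|>6b\,(6g-3).
\]
So some class contains at least $6b+1$ arcs. Since there are no contractible dividing curves, we obtain a band in $\Sigma$ made of $6b$ consecutive rectangular components of $\Sigma\setminus\Gamma_\Sigma$. The band meets $\lambda$ in two disjoint intervals.

Choose a meridian $\mu$ that meets $\Gamma$ minimally and crosses $\lambda$ once, away from these intervals. Starting from $\mu$, number the points of $\Gamma\cap\lambda$ in order by $1,\dots,2a$. The meridian cuts $\Gamma$ into $2b$ arcs, which we call \emph{strands}. The strand through the point $k$ goes once around the meridional direction and next meets $\lambda$ at $k+2b$. So the strands are indexed by $\Z/2b$.

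Let $D$ be a convex meridian disk of $N$ bounded by a Legendrian realization of $\mu$. Its dividing set consists of $b$ disjoint \emph{chords}, whose endpoints alternate with the initial points of the strands. Call a strand a \emph{leaf} if the two chord endpoints adjacent to its initial point belong to the same chord. Since $b\geq2$, two consecutive strands are never both leaves.

\begin{lemma}\label{lem:band}
The band contains $4b+1$ consecutive rectangles, numbered $0,\dots,4b$, such that the two points of $\Gamma\cap\lambda$ in rectangle $0$ both lie on strands that are not leaves.
\end{lemma}

\begin{proof}
Each rectangle of the band contains one point of $\Gamma\cap\lambda$ at each end. Since $\Sigma$ is orientable, the two ends of the band run in opposite directions along $\lambda$. So these points are numbered $k_1+j$ and $k_2-j$, for $0\leq j\leq 6b-1$. The positive and negative regions of $\Sigma$ alternate along $\lambda$, so $k_1\equiv k_2\pmod 2$.

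Let $\Lambda\subset\Z/2b$ be the set of leaves. It has at most $b$ elements, with equality only if it is a parity class. If the sets $\Lambda-k_1$ and $k_2-\Lambda$ covered $\Z/2b$, they would be opposite parity classes, which contradicts $k_1\equiv k_2$. So for some $j_0\in\{0,\dots,2b-1\}$ neither $k_1+j_0$ nor $k_2-j_0$ is a leaf. Take the rectangles $j_0,\dots,j_0+4b$.
\end{proof}

Write $z^1_j$ and $z^2_j$ for the points of $\Gamma\cap\lambda$ at the two ends of rectangle $j$, where $0\leq j\leq 4b$. Let $J_i\subset\lambda$ be the arc from $z^i_0$ to $z^i_{4b}$. Realize Legendrian arcs from $z^1_0$ to $z^2_0$ and from $z^1_{4b}$ to $z^2_{4b}$, inside the first and last rectangles. Together with $J_1$ and $J_2$ they bound a convex rectangle $R\subset\Sigma$ that contains $4b$ parallel dividing arcs.

Next take four parallel copies of $D$ in an invariant neighborhood of $D$. Slide their boundaries along the strands until they cross $\lambda$ just outside the four endpoints of $J_1$ and $J_2$. This does not change their chords relative to the strands. By Giroux flexibility on $\partial N$, relative to $J_1\cup J_2$, we may keep their boundaries Legendrian. The four disks cut out of $N$ two disjoint cylinders $C_1,C_2\cong D^2\times[0,1]$, with $J_i$ on the side of $C_i$.

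The union $C_1\cup R\cup C_2$ has a ball neighborhood. Rounding edges makes its boundary a convex sphere $S$.

\begin{lemma}\label{lem:sphere}
The dividing set of $S$ is disconnected.
\end{lemma}

\begin{proof}
Picture $C_1$, $R$ and $C_2$ side by side, with the index $j$ of $z^i_j$ increasing upward. Call the clockwise direction around $S$, as seen from above, \emph{forward}. Since $s<0$, the strands are left-handed helices on both cylinders, so they rise as they travel forward. We write $i'$ for the element of $\{1,2\}$ other than $i$.

\smallskip
\emph{Labels.} On $C_i$, relabel the strands by $\Z/2b$ so that strand $j$ passes through $z^i_j$. At a fixed height the labels increase in the backward direction. On the top and bottom disks of $C_i$, give the label $j$ to the chord endpoint between strands $j-1$ and $j$. The top and bottom of $C_i$ then carry the same pairing of $\Z/2b$ by chords. By Lemma~\ref{lem:band}, the endpoints $0$ and $1$ are not paired, on either cylinder.

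\smallskip
\emph{The corners.} Rule (R) gives the following.
\begin{enumerate}
\item[(a)] A curve running down strand $j$ enters the bottom disk at the endpoint $j$. A curve running up strand $j$ enters the top disk at the endpoint $j+1$.
\item[(b)] A curve traveling forward drops half a step at each inward corner along $J_1$ and $J_2$. So if it meets $R$ at $z^i_j$ with $j\geq1$, it crosses a face of $R$ and continues on $C_{i'}$ from $z^{i'}_{j-1}$.
\item[(c)] A curve traveling forward on $C_i$ from $z^i_j$ next meets $R$ at $z^i_{j+2b}$ if $j+2b\leq 4b$. Otherwise it reaches the top disk.
\end{enumerate}
The two free sides of $R$ are Legendrian arcs that end on $\Gamma$ and miss $\Gamma_\Sigma$. They are rounded exactly like the free side of a bypass disk \cite[Lemma 3.12]{Ho}: rule (b) holds up to and including the ends of $J_i$, and the two remaining ends at each free side are joined along that side. We will not need these last two arcs.

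\smallskip
\emph{The side arcs.} Follow the curve that leaves the bottom of $C_i$ at the endpoint $j$, where $1\leq j\leq 2b-1$. It runs up strand $j$ and passes through
\[
z^i_j,\qquad z^{i'}_{j-1},\qquad z^{i'}_{j+2b-1},\qquad z^i_{j+2b-2}.
\]
If $j\geq3$, it then reaches the top of $C_i$ along strand $j-2$. If $j=1$ or $2$, it continues through $z^i_{j+4b-2}$ and $z^{i'}_{j+4b-3}$, and reaches the top of $C_{i'}$ along strand $j-3$. Write $B_i(j)$ and $T_i(j)$ for the endpoints labelled $j$ on the bottom and top of $C_i$. By (a), the dividing set of $S$ contains \emph{side arcs} joining
\begin{align}
&B_i(j)\ \text{ to }\ T_i(j-1),\qquad 3\leq j\leq 2b-1,\label{eq:same}\\
&B_i(1)\ \text{ to }\ T_{i'}(2b-1),\qquad B_i(2)\ \text{ to }\ T_{i'}(0).\label{eq:cross}
\end{align}

\smallskip
\emph{A closed curve.} Let $\alpha$ be the endpoint paired with $1$ on $C_1$. Since $\alpha\not\equiv0$, we may take $2\leq\alpha\leq 2b-1$. Consider the set
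\[
A=\{B_1(2),\dots,B_1(\alpha)\}\cup\{T_1(2),\dots,T_1(\alpha-1)\}.
\]
Chords do not cross, so they pair the labels $2,\dots,\alpha-1$ among themselves. By \eqref{eq:same}, side arcs pair the points of $A$ other than $B_1(2)$ among themselves. Hence the only arcs leaving $A$ are the chord from $B_1(\alpha)$ to $B_1(1)$ and the side arc at $B_1(2)$. The curve that starts at $B_1(1)$ along its chord therefore enters $A$ and leaves it along the side arc at $B_1(2)$. By \eqref{eq:cross} it arrives at $T_2(0)$.

Let $\beta$ be the endpoint paired with $0$ on $C_2$. Since $\beta\not\equiv1$, we may take $2\leq\beta\leq 2b-1$. Consider
\[
A'=\{T_2(\beta),\dots,T_2(2b-1)\}\cup\{B_2(\beta+1),\dots,B_2(2b-1)\}.
\]
For the same reasons, the only arcs leaving $A'$ are the chord from $T_2(\beta)$ to $T_2(0)$ and the side arc at $T_2(2b-1)$. So our curve enters $A'$ and leaves it along that side arc. By \eqref{eq:cross} it returns to $B_1(1)$.

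This closed dividing curve does not pass through $B_2(1)$, so it is not the whole dividing set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thicken}]
If $b=1$ there is nothing to prove. If $b\geq2$, Lemma~\ref{lem:sphere} and Giroux's criterion show that $\Gamma_\Sigma$ must have a boundary-parallel arc. Lemma~\ref{lem:reduce} then gives a thickening with smaller $b$ and slope in $[s,\lceil s\rceil]$. If the slope has changed to an integer, there are two dividing curves and we are done. Otherwise the slope is still less than $18-36g$ and has the same ceiling, so we conclude by induction on $b$.
\end{proof}

\subsection{Sufficiently negative cables}
Fix $p/q<18-36g$ and put $n=\lceil p/q\rceil$, so that $n\leq 18-36g$. For a Legendrian representative $L$ of $\K$ with $\tb(L)\leq n$, let $\C(L)$ be the set of Legendrian isotopy classes in $S^3$ that are represented by $(p,q)$-patterns in $N(L)$.

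\begin{lemma}\label{lem:tb}
Every Legendrian representative of $\K_{(p,q)}$ has $\tb\leq pq$.
\end{lemma}

\begin{proof}
Otherwise, after stabilizing, there is one with $\tb=pq+1$. Consider the solid torus given by Theorem~\ref{thm:large}. The outer and inner slopes of its collar are Farey neighbors of $p/q$, so they lie in $[n-1,n]$. If the outer slope is $n$, the solid torus is a standard neighborhood. If it is smaller, the solid torus thickens to a standard neighborhood of slope $n$ by Theorem~\ref{thm:thicken}. By (F2), the solid torus inside the collar contains a standard neighborhood of slope $n-1$. The collar therefore lies in a basic slice, and its two opposite signs contradict (F3).
\end{proof}

\begin{lemma}\label{lem:inside}
Every Legendrian representative $J$ of $\K_{(p,q)}$ belongs to $\C(L)$ for some $L$ with $\tb(L)\leq n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tb}, $J$ lies on the convex boundary of a solid torus $N$ representing $\K$. Let $s$ be its slope. If $s<n$, Theorem~\ref{thm:thicken} places $N$ inside some $N(L)$ with $\tb(L)=\lceil s\rceil\leq n$, and we are done.

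If $s\geq n$, the interior of $N$ contains some $N(L)$ with $\tb(L)=n$. Join $J$ by a convex annulus to a ruling curve $J_0$ of slope $p/q$ on $\partial N(L)$. A boundary-parallel dividing arc at $J_0$ would give a bypass for $N(L)$. By (F1), attaching it would move the slope from $n$ through $\infty$ to a value in $[n-1,p/q]$, which contradicts (F2). So every dividing arc that starts on $J_0$ ends on $J$. The remaining arcs are boundary-parallel along $J$, and they exhibit $J$ as an iterated stabilization of $J_0$. Hence $J\in\C(L)$.
\end{proof}

\begin{lemma}\label{lem:cones}
Put $c=pq-p$, and let $\tb(L)\leq n$.
\begin{enumerate}
\item Elements of $\C(L)$ are determined by $x$ and $y$, and $\C(L)$ is closed under stabilization.
\item If $L'$ is an iterated stabilization of $L$, then $\C(L')\subset\C(L)$.
\item Every $J\in\C(L)$ satisfies $x(J)\leq c+q\,x(L)$ and $y(J)\leq c+q\,y(L)$.
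\item If $\tb(L)<n$, then every pair of odd integers satisfying these two inequalities is realized in $\C(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Theorem~\ref{thm:pattern}, and (2) from (F3). If $\tb(L)<n$, the maximal pattern of Theorem~\ref{thm:pattern} gives equality in both inequalities, which proves (3) and (4) in this case. If $\tb(L)=n$, the two maximal patterns satisfy
\[
x\leq pq+q\rot(L)+(qn-p)=c+q\,x(L),
\]
and likewise for $y$. Stabilizing increases neither $x$ nor $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Statements (1) and (2) follow at once from Lemma~\ref{lem:inside} and Theorem~\ref{thm:pattern}. Now let $J$ and $J'$ be Legendrian representatives of $\K_{(p,q)}$. Choose $L$ and $L'$ with $J\in\C(L)$ and $J'\in\C(L')$.

Suppose that $\K$ is Legendrian simple and that $J$ and $J'$ have the same invariants. If $L$ and $L'$ have the same invariants, then $L=L'$, and $J=J'$ by Lemma~\ref{lem:cones}(1). Otherwise, simplicity gives a common iterated stabilization $L''$ of $L$ and $L'$ with
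\[
x(L'')=\min\{x(L),x(L')\},\qquad y(L'')=\min\{y(L),y(L')\}.
\]
It is a proper stabilization of at least one of them, so $\tb(L'')<n$. By Lemma~\ref{lem:cones}(3) and (4), some $J''\in\C(L'')$ has the same invariants as $J$ and $J'$. Since $\C(L'')\subset\C(L)\cap\C(L')$, we get $J=J''=J'$.

Suppose instead that $\K$ is transversely simple and that $y(J)=y(J')$. Stabilize one of $L$ and $L'$ positively until their values of $y$ agree, and apply Theorem~\ref{thm:EFM}. After one more negative stabilization we have a common iterated stabilization $L''$ with $\tb(L'')<n$ and $y(L'')=\min\{y(L),y(L')\}$. Thus $y(J)\leq c+q\,y(L'')$. Stabilize $J$ and $J'$ negatively until their values of $x$ agree and are at most $c+q\,x(L'')$. As before, both results equal the same element of $\C(L'')$. By Theorem~\ref{thm:EFM}, $\K_{(p,q)}$ is transversely simple.
\end{proof}

\begin{remark}
The Legendrian statement uses the simplicity of $\K$ only for representatives with $\tb\leq\lceil p/q\rceil$. Also, this subsection uses the number $18-36g$ only through Theorem~\ref{thm:thicken}. For a particular knot type it may be replaced by any integer below which the conclusion of that theorem holds.
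\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (F2) and the Bennequin inequality, $\omega(\K)\leq\tbb(\K)+1\leq 2g$. So (1) follows from Theorem~\ref{thm:cable} and \cite[Theorem 1.1]{CEM}.

Suppose $\tbb(\K)<18-36g$. A solid torus of slope greater than $\tbb(\K)$ would contain one with slope in $(\tbb(\K),\tbb(\K)+1)$. By Theorem~\ref{thm:thicken} this would thicken to a standard neighborhood of slope $\tbb(\K)+1$, which is impossible. Hence $\omega(\K)=\tbb(\K)$. Theorem~\ref{thm:thicken} now applies to every solid torus representing $\K$, and (2) follows from (F3).

Finally, every cabling slope is then either less than $18-36g$ or greater than the integer $\omega(\K)$. So (3) follows from Theorem~\ref{thm:cable} and \cite[Theorem 1.1]{CEM}.
\end{proof}

\section{A knot type with infinite lower width}\label{sec:example}

We number the strands of a front from top to bottom, and write $\sigma_i$ for a crossing of strands $i$ and $i+1$.

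\subsection{Weak rulings}
A \emph{weak ruling} of a generic front assigns a graph without isolated vertices to each vertical line that misses the cusps and crossings. Its vertices are the strands met by the line. From left to right, the graph changes only as follows.
\begin{itemize}
\item At a cusp, the two strands of the cusp form an edge and lie on no other edge. The rest of the graph is unchanged.
\item At a crossing $\sigma_i$, the pair $\{i,i+1\}$ is not an edge. Let $\tau$ be the transposition of $i$ and $i+1$. There is either a pass or a switch.
\begin{itemize}
\item At a \emph{pass}, the new graph is the image of the old one under $\tau$.
\item At a \emph{switch}, there are edges $e\ni i$ and $e'\ni i+1$ that have no common vertex and that, viewed as intervals, are disjoint or nested. The new graph consists of $e$, $e'$, the images under $\tau$ of all the other edges, and optionally $\tau(e)$ or $\tau(e')$ or both.
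\end{itemize}
\end{itemize}
A weak ruling whose graphs are perfect matchings is a normal ruling in the sense of \cite{CP,Fu}.

\begin{lemma}\label{lem:ruling}
A Legendrian knot that has a front with a weak ruling is not a stabilization.
\end{lemma}

\begin{proof}
Use Reidemeister II moves to pull the left cusps to the far left and the right cusps to the far right. The weak ruling extends, with a pass at each new crossing. So we may assume that the front is a plat with $2m$ strands.

Let $(\mathcal A,\partial)$ be the fully noncommutative Chekanov--Eliashberg algebra over $\Z/2$, with a base point at each right cusp \cite{Ch,Ng,NR}. It is generated by the crossings, the right cusps $r_j$ and invertible elements $t_j$. For a plat its differential is computed as follows \cite{Ng,Si11}. Each vertical line carries a strictly upper triangular matrix $M$ over $\mathcal A$, which counts the half-disks to its left.
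\begin{itemize}
\item Next to the left cusps, the entries $M_{2j-1,2j}$ are $1$ and all others are $0$.
\item At a crossing $c$ of type $\sigma_i$ we have $\partial c=M_{i,i+1}$. The next matrix is obtained by setting this entry to $0$ and conjugating by the matrix that has the block $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$ in rows and columns $i,i+1$ and is the identity elsewhere.
\item At the right cusps, $\partial r_j=t_j^{\pm1}+M_{2j-1,2j}$.
\end{itemize}

Let $V$ be a vector space over $\Z/2$ of countably infinite dimension. We construct a unital homomorphism $\rho\colon\mathcal A\to\operatorname{End}(V)$ with $\rho\circ\partial=0$. The existence of such a map is independent of the diagram and the base points \cite{NR}. It is impossible for a stabilization, which has a diagram in which a unit is a boundary \cite{Ch}.

We define $\rho$ on the crossings from left to right. Regard $d=\rho(M)$ as an endomorphism of $V^{2m}$, and let $F_h$ be the sum of the first $h$ copies of $V$. We maintain a basis of $V^{2m}$ with the following properties.
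\begin{itemize}
\item Each basis vector has a \emph{level}, and those of level at most $h$ span $F_h$.
\item The basis is partitioned into pairs $(v,w)$ with $dw=v$ and $dv=0$.
\item The levels of each pair form an edge of the current graph, and every edge arises from infinitely many pairs.
\end{itemize}
Such a basis clearly exists next to the left cusps.

Consider a crossing $c$ of type $\sigma_i$. Since $\{i,i+1\}$ is not an edge, $d(F_{i+1})\subset F_{i-1}$, so $\rho(\partial c)=0$. Conjugating $d$ amounts to keeping $d$ fixed and replacing $F_i$ by
\[
F_i'=F_{i-1}\oplus\{(\rho(c)v,\,v):v\in V\},
\]
where the two coordinates are in positions $i$ and $i+1$. By choosing $\rho(c)$ we can make $F_i'/F_{i-1}$ any complement of $F_i/F_{i-1}$ in $F_{i+1}/F_{i-1}$.

At a pass, let $F_i'$ be spanned by $F_{i-1}$ and the basis vectors of level $i+1$. This exchanges the levels $i$ and $i+1$.

At a switch, choose infinitely many of the pairs belonging to $e$ and infinitely many of those belonging to $e'$, and match them bijectively. Leave infinitely many pairs of $e$ unmatched if the optional edge $\tau(e)$ is used, and none otherwise. Do the same for $e'$. For two matched pairs, let $u$ and $u'$ be their vectors of levels $i$ and $i+1$, and replace $u$ by $u+u'$.
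\begin{itemize}
\item If $e$ and $e'$ are disjoint, then $du'=0$, so $u+u'$ is paired with the old partner of $u$.
\item If they are nested, replace the partner of $u$ by the sum of the two partners. Nesting means that the partner of $u'$ has the smaller level, so this sum has the same level as the old partner of $u$.
\end{itemize}
Let $F_i'$ be spanned by $F_{i-1}$, the vectors $u+u'$, and the unmatched vectors of level $i+1$. Then $u+u'$ has level $i$ and $u'$ has level $i+1$, while the unmatched vectors exchange these two levels. The new basis realizes the new graph.

Next to the right cusps the graph consists of the edges $\{2j-1,2j\}$. So each $\rho(M_{2j-1,2j})$ is invertible. Choose $\rho(t_j)$ so that $\rho(\partial r_j)=0$, and put $\rho(r_j)=0$.
\end{proof}

\subsection{The examples}
Define a front tangle $P$ with four ends on the left as follows. First a left cusp appears between the second and third strands. This gives six strands, of which the new ones are numbered $3$ and $4$. Then come the crossings
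\[
\sigma_2\,\sigma_4\,\sigma_1\,\sigma_1\,\sigma_2\,\sigma_3\,\sigma_4\,\sigma_4\,\sigma_2 ,
\]
read from left to right. Finally three right cusps join strands $1$ and $2$, $3$ and $4$, and $5$ and $6$. Let $P'$ be the reflection of $P$ in a vertical line. For $k\geq0$ let
\[
L_k=P'\cdot\sigma_1(\sigma_1\sigma_2)^{3k}\cdot P,
\]
where the middle factor is a braid on four strands.

\begin{lemma}\label{lem:type}
The $L_k$ are knots of the same smooth type, and $\tb(L_k)=\tb(L_0)-2k$.
\end{lemma}

\begin{proof}
Following the strands shows that $P$ joins its first end to its third, and its second to its fourth. The middle braid exchanges the first two strands, so $L_k$ is connected.

The braid $(\sigma_1\sigma_2)^3$ is a full twist on the top three strands. The tangle $P$ lies in a ball whose boundary meets the knot in four points. Move the fourth point to one pole of this sphere and the other three near the opposite pole. Rotating the ball once about its polar axis removes one full twist. So the knot type does not depend on $k$.

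Two of the four middle strands point to the right and two point to the left. Among the top three, one pair is therefore parallel and two pairs are antiparallel. Each pair crosses twice in a full twist, which changes the writhe by $2(1-2)=-2$. The number of cusps does not change.
\end{proof}

\begin{lemma}\label{lem:star}
Each $L_k$ has a weak ruling.
\end{lemma}

\begin{proof}
We write $ij$ for the edge $\{i,j\}$. On the four middle strands use the graph $\{14,24,34\}$. It contains neither $12$ nor $23$, and it is invariant under permutations of the top three strands. So every crossing of the middle braid can be a pass.

After the left cusp of $P$ the graph is $\{16,26,34,56\}$. We continue as follows.
\[
\begin{array}{c|l|l}
\text{crossing}&\text{move}&\text{graph after the crossing}\\ \hline
\sigma_2&\text{switch at }26,\ 34&16,\ 24,\ 26,\ 34,\ 56\\
\sigma_4&\text{switch at }24,\ 56&16,\ 24,\ 26,\ 35,\ 56\\
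\sigma_1&\text{switch at }16,\ 24&16,\ 24,\ 35,\ 56\\
\sigma_1&\text{pass}&14,\ 26,\ 35,\ 56\\
\sigma_2&\text{pass}&14,\ 25,\ 36,\ 56\\
\sigma_3&\text{pass}&13,\ 25,\ 46,\ 56\\
\sigma_4&\text{pass}&13,\ 24,\ 46,\ 56\\
\sigma_4&\text{switch at }24,\ 56&13,\ 24,\ 56\\
\sigma_2&\text{pass}&12,\ 34,\ 56
\end{array}
\]
The only optional edge used is $\tau(34)=24$ in the first row. The last graph is the one required at the right cusps.

On $P'$ use the same graphs and moves in the opposite order. The optional edges are now $\tau(56)=46$ for the eighth row and $\tau(16)=26$ for the third row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Lemmas~\ref{lem:ruling}, \ref{lem:type} and~\ref{lem:star} show that the $L_k$ are non-destabilizable representatives of one knot type $\K$, with $\tb(L_k)=\tb(L_0)-2k$. This knot type is nontrivial, because every Legendrian unknot with $\tb<-1$ destabilizes \cite{EF}. Let $g$ be its genus, and take $k$ so large that $t=\tb(L_k)<18-36g$.

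Suppose $N(L_k)$ thickened to a solid torus of a different slope. By (F2) it would thicken to one with slope in $(t,t+1)$, and then by Theorem~\ref{thm:thicken} to a standard neighborhood of slope $t+1$. By (F3), $L_k$ would destabilize. So $N(L_k)$ is non-thickenable for all large $k$, and $\ell\omega(\K)=-\infty$.
\end{proof}

\end{document}
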